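\documentclass[11pt,reqno]{amsart}
\usepackage[top=1.25in,bottom=1.25in,left=1in,right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\newtheorem*{restated}{Theorem~\ref{thm:distance}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ZF}{\mathcal{Z}\mathrm{F}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\I}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\diam}{diam}

\title{Sharp bounds for projections to the $\calZ$--factor graph}
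\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G = A_1 * \cdots * A_k * F_N$ be a non-sporadic free product of arbitrary groups and let $g \in G$ be non-peripheral. We estimate the diameter, in the $\calZ$--factor graph, of the region of relative outer space where $g$ has combinatorial length at most $L$. If $m$ is the least length of $g$ and $\nu = N + \max\{k-1,0\}$, this diameter is at most $4\log_\nu(L/m) + 42$. When $k+N \geq 5$ it is also at least $\frac{1}{40}\log_\nu(L/m) - 2$, so the estimate has the correct order in $L$, in $g$ and in the group simultaneously. Clay and Uyanik had shown, for torsion-free $G$ and without a general estimate, that the diameter is bounded in terms of $L$. Our proof uses a weighted surgery on square complexes in a product of two trees.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

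Let $F$ be a free group of finite rank. The preimage in $\Aut(F)$ of a subgroup $H \subseteq \Out(F)$ is an extension $E_H$ of $F$ by $H$, and one would like to know when $E_H$ is hyperbolic. For closed surface groups, the corresponding extension is hyperbolic exactly when $H$ is finitely generated and its orbit map to the curve complex is a quasi-isometric embedding. This is due to Farb--Mosher~\cite{FM}, Hamenst\"adt~\cite{Ham} and Kent--Leininger~\cite{KL}. For free groups, Brinkmann settled the case of cyclic $H$~\cite{Br}, and Dowdall--Taylor showed that a quasi-isometric embedding into the co-surface graph is sufficient~\cite{DT17,DT18}. Their work depends on converting distance in a hyperbolic graph into growth of the lengths of conjugacy classes.

With a view to extensions in which $H$ preserves free factors, Clay--Uyanik studied this conversion for a free product
\begin{equation*}
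G = A_1 * \cdots * A_k * F_N
\end{equation*}
relative to the collection $\calA$ of conjugacy classes of the $A_i$~\cite{CU}. Two spaces are involved. The \emph{relative outer space} $\calO$ consists of the Grushko trees of $(G,\calA)$. The \emph{$\calZ$--factor graph} $\ZF$, which generalizes the co-surface graph, has a vertex for each splitting of $(G,\calA)$ over trivial or non-peripheral cyclic groups. Forgetting the metric gives a map $\pi \colon \calO \to \ZF$. Precise definitions are in Section~\ref{sec:graphs}. Write $\abs{g}_T$ for the translation length of $g$ in a tree $T$, counted in edges, and for non-peripheral $g$ put
\begin{equation*}
\calO_L(g) = \{ T \in \calO \mid \abs{g}_T \leq L \}.
\end{equation*}

The main theorem of Clay--Uyanik says that if the $A_i$ are countable and torsion-free, then the diameter of $\pi(\calO_L(g))$ has a bound depending only on $L$ and $(G,\calA)$~\cite[Theorem~1.1]{CU}. Their bound is linear in $L$ for simple and for quadratic elements, and grows like $L^L$ for the other elements that are elliptic in a $\calZ$--splitting. The general case is proved by compactness and comes with no estimate. For simple elements of a free group, a linear bound goes back to Bestvina--Feighn~\cite[Lemma~3.3]{BF}. Logarithmic estimates are known under stronger hypotheses. Dowdall--Taylor obtain exponential growth of lengths along the orbit of a quasi-isometrically embedded subgroup, with constants depending on the subgroup~\cite{DT17,DT18}. Handel--Mosher bound the distance between two trees in the free splitting complex by the logarithm of the Lipschitz constant of a map between them, with constants depending on $k$ and $N$~\cite{HM}. This requires control of all elements, rather than of one.

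We determine the diameter up to absolute constants. The answer involves the two quantities
\begin{equation*}
m(g) = \min_{T \in \calO} \abs{g}_T \qquad \text{and} \qquad \nu = N + \max\{k-1,0\}.
\end{equation*}
The second is the least number of orbits of edges in a Grushko tree, and $(G,\calA)$ is \emph{non-sporadic} when $\nu \geq 2$. Nothing is assumed about the non-trivial groups $A_i$.

\begin{theorem}\label{thm:main}
Let $(G,\calA)$ be a non-sporadic free product, let $g \in G$ be non-peripheral and let $L \geq m(g)$. Then
\begin{equation}\label{eq:upper}
\diam \pi(\calO_L(g)) \leq 4 \log_\nu \frac{L}{m(g)} + 42.
\end{equation}
If $k + N \geq 5$, then also
\begin{equation}\label{eq:lower}
\diam \pi(\calO_L(g)) \geq \frac{1}{40} \log_\nu \frac{L}{m(g)} - 2.
\end{equation}
\end{theorem}

Since $m(g) \geq 1$, the theorem of Clay--Uyanik holds with the bound $4\log_2 L + 42$ for all non-sporadic free products at once, torsion included. The dependence on $L/m(g)$ says more. For instance, the trees that minimize the length of $g$ project to a set of diameter at most $42$, however large $m(g)$ is.

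Some restriction is needed in \eqref{eq:lower}, because $\ZF$ is bounded for $F_2$. When $k + N \leq 4$, the group is countable and $\ZF$ is unbounded, we still obtain a lower bound of order $\log(L/m(g))$, but with constants that depend on $(G,\calA)$ (Proposition~\ref{prop:soft}). In particular, for the free groups $F_N$ with $N \geq 3$ the diameter is $\log(L/m(g))/\log N$ up to absolute additive and multiplicative constants. We have not tried to optimize the numerical constants.

The upper bound is a special case of an inequality for arbitrary vertices of $\ZF$. Let $d$ be the metric on $\ZF$ and let $\log_\nu^+ x = \log_\nu \max\{x,1\}$.

\begin{theorem}\label{thm:distance}
Let $(G,\calA)$ be a non-sporadic free product. For all $\calZ$--splittings $S$ and $T$ and every non-peripheral $g \in G$,
\begin{equation*}
d(S,T) \leq 2\log^+_\nu \frac{\abs{g}_S}{m(g)} + 2\log^+_\nu \frac{\abs{g}_T}{m(g)} + 42.
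\end{equation*}
\end{theorem}

Thus, if $T_0 \in \calO$ minimizes the length of $g$, then $\abs{g}_T \geq m(g)\, \nu^{d(\pi(T_0),\pi(T))/2 - 21}$ for every $T \in \calO$.

We now outline the proofs. The guide is Hempel's logarithmic bound for distance in the curve complex~\cite{Hem}. There one does surgery on a curve and keeps the piece with the smaller intersection number. That the base of the logarithm should grow with the complexity is suggested by the results of Aougab~\cite{Ao} and Gadre--Hironaka--Kent--Leininger~\cite{GHKL} for surfaces.

\medskip

\noindent {\it Surgery:} In Section~\ref{sec:models} we represent $g$ by a path in a square complex $X \subset S \times T$, a variant of Guirardel's core~\cite{Gu}. The path assigns a weight to each edge. Removing a square across a free edge cuts an edge of $S$ or $T$ in two. This is the Rips move that Clay--Qing--Rafi identify with sphere surgery~\cite{CQR}; see also Touikan~\cite{To}. We always use the lightest free edge, as in the least weight arguments of Jaco--Rubinstein~\cite{JR} and Dicks--Dunwoody~\cite{DD}. In Section~\ref{sec:surgery} we show that while there is a light free edge, the weight can be divided by about $\nu$ at the cost of distance $2$. We also show that all free splittings of weight less than $m(g)/\nu$ are adjacent in $\ZF$, so surgery moves a splitting only logarithmically far. This already handles simple elements (Section~\ref{sec:simple}).

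\medskip

\noindent {\it Few free edges:} When surgery stops, all free edges are heavy, so there are few of them. Then $X/G$ is a surface away from a few edges. Either its area is small, or the surface contains a curve that is short in $S$ and a curve that is short in $T$. These curves define $\calZ$--splittings with a common non-peripheral elliptic element. In both cases $S$ and $T$ are close (Section~\ref{sec:few}). Theorem~\ref{thm:distance} follows in Section~\ref{sec:upper}.

\medskip

\noindent {\it Lower bound:} In Section~\ref{sec:lower} we build automorphisms whose stretch is polynomial in $\nu$ and whose compositions make linear progress in $\ZF$. Progress is detected by subwords that obstruct $\calZ$--splittings, adapting to free products a criterion of Cashen--Manning~\cite{CMan}; see also~\cite{CMac,GL21}.

\section{Relative outer space and the $\calZ$--factor graph}\label{sec:graphs}

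Fix a non-sporadic free product $(G,\calA)$. An element is \emph{peripheral} if it is trivial or conjugate into some $A_i$. The stabilizer of $x$ is denoted $G_x$. A \emph{half-tree} at an edge of a tree is a component of the complement of the interior of that edge.

\begin{definition}
A \emph{$\calZ$--tree} is a simplicial tree on which $G$ acts without inversions and with finitely many orbits of edges, so that each $A_i$ fixes a vertex and each edge stabilizer is trivial or generated by a non-peripheral element. It is a \emph{$\calZ$--splitting} if it is minimal and not a point. A $\calZ$--splitting is a \emph{free splitting} if its edge stabilizers are trivial, and a \emph{Grushko tree} if all of its elliptic elements are peripheral. It is \emph{one-edge} if it has one orbit of edges.
\end{definition}

As usual, a vertex of degree two in a $\calZ$--splitting is suppressed unless its stabilizer exchanges the two incident edges. The space $\calO$ consists of the Grushko trees equipped with invariant metrics~\cite{GL07}. The metrics play no role here, and we write $T$ for $\pi(T)$. A non-peripheral element is \emph{simple} if it is elliptic in a free splitting. Two $\calZ$--splittings are \emph{compatible} if they are collapses of a common tree.

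\begin{definition}[{\cite{GH}}]
The vertices of $\ZF$ are the $\calZ$--splittings up to equivariant isomorphism. Two of them are adjacent if they are compatible or if some non-peripheral element is elliptic in both.
\end{definition}

We use the following standard facts. Non-peripheral elements are hyperbolic in every Grushko tree, so their non-zero powers are non-peripheral. Hence a non-trivial peripheral element fixes no edge of a $\calZ$--tree and fixes exactly one vertex. Two elliptic elements with no common fixed point have a hyperbolic product. It follows that a subgroup consisting of peripheral elements fixes a vertex in any Grushko tree. It also follows that a $\calZ$--tree with no hyperbolic element has a global fixed vertex.

For an edge $e$ of a $\calZ$--tree $S$, let $S[e]$ be the result of collapsing all edges outside the orbit of $e$. Then $\abs{g}_S = \sum \abs{g}_{S[e]}$, summed over the orbits of edges. We call $e$ \emph{essential} if some element is hyperbolic in $S[e]$, that is, if $S[e]$ is a $\calZ$--splitting. Collapsing inessential edges does not change the set of elliptic elements.

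\begin{lemma}\label{lem:nu}
Suppose that every elliptic element of a $\calZ$--tree $S$ is peripheral. Then $S$ collapses to a Grushko tree with exactly $\nu$ orbits of edges. In particular, a $\calZ$--tree with fewer than $\nu$ orbits of edges has a non-peripheral elliptic element.
\end{lemma}

\begin{proof}
The edge stabilizers of $S$ are trivial, and its non-trivial vertex stabilizers are the conjugates of the $A_i$. So $S/G$ has first Betti number $N$ and has $k$ vertices with non-trivial group. For as long as possible, collapse an edge of $S/G$ that is not a loop and has an endpoint with trivial group. The result is a Grushko tree whose quotient has $\max\{k,1\}$ vertices, and hence $\nu$ edges.
\end{proof}

\section{Square complexes over a pair of trees}\label{sec:models}

In this section we set up the complexes on which surgery takes place. Fix a non-peripheral element $g$.

\subsection{Models}

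Let $S$ and $T$ be $\calZ$--trees and let $G$ act diagonally on $S \times T$. Edges of the form $e \times \{y\}$ are \emph{horizontal}, and those of the form $\{v\} \times f$ are \emph{vertical}. A subcomplex $X$ has fibers
\begin{equation*}
X_p = \{ q \in T \mid (p,q) \in X \} \qquad \text{and} \qquad X^q = \{ p \in S \mid (p,q) \in X \}.
\end{equation*}
These are constant along open edges, so $X_e$ and $X^f$ make sense for edges $e \subset S$ and $f \subset T$.

\begin{definition}
A \emph{model} for $(S,T)$ is an invariant subcomplex $X \subset S \times T$ with finitely many orbits of cells, all of whose fibers are non-empty and connected. A \emph{weighted model} is a model together with an edge path $\gamma$ from some vertex $x$ to $gx$.

The \emph{weight} $w(\epsilon)$ of an edge $\epsilon$ of $X$ is the number of edges of $\gamma$ in its orbit. The weight $w(e)$ of an edge $e$ of $S$ or $T$ is the number of edges of $\gamma$ that project onto an edge in the orbit of $e$.
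\end{definition}

Note that $\abs{g}_{S[e]} \leq w(e)$. A model is a tree of trees, so it is contractible, and the preimage in $X$ of a subtree of $S$ or $T$ is connected. Each $A_i$ fixes a vertex $v$ of $S$ and preserves the subtree $X_v$, so it fixes a vertex of $X$. A model without squares is a tree that collapses onto both $S$ and $T$.

The next lemma is a version of the fiberwise convex hull construction in~\cite{Gu}.

\begin{lemma}\label{lem:exist}
Every pair $(S,T)$ has a weighted model in which $\gamma$ has $\abs{g}_S$ horizontal edges and $\abs{g}_T$ vertical edges.
\end{lemma}

\begin{proof}
There is such a path $\gamma$ in $S \times T$, starting at a vertex whose two coordinates are minimally displaced by $g$. The group $G$ is generated by finitely many elements and the $A_i$, and each $A_i$ fixes a vertex of $S \times T$. So $\gamma$ lies in a connected invariant subcomplex $Y$ that has finitely many orbits of cells and projects onto both factors.

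Let $W$ be obtained from $Y$ by replacing each $Y_p$ with its convex hull. This is again a subcomplex. For an edge $e$, the cyclic group $G_e$ acts with finitely many orbits of cells on $Y_e$, and hence on its hull. A path in $Y$ that leaves $\{v\} \times Y_v$ over an edge $e$ can only return over $e$. So the hull of $Y_v$ is the union of $Y_v$ and the hulls of the $Y_e$ with $e$ incident to $v$. Therefore $W$ has finitely many orbits of cells.

Apply the same operation to the fibers $W^q$, and call the result $X$. It remains to see that each $X_p$ is connected. Suppose that $q,q' \in X_p$ and that $q'' \in [q,q']$ is not in $X_p$. Then $W^{q''}$ lies in a single component $\delta$ of $S - \{p\}$. The set $W \cap ((S - \delta) \times T)$ is connected. Its projection to $T$ contains $q$ and $q'$ but not $q''$, which is impossible.
\end{proof}

\subsection{Hyperplanes}

We say that $(S,T)$ \emph{fills} if no non-peripheral element is elliptic in both trees. Two $\calZ$--splittings that do not fill are at distance at most $1$. If $(S,T)$ fills, then $G$ acts freely on the edges and on the squares of $S \times T$.

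Let $X$ be a model for a filling pair. For an edge $e$ of $S$, the \emph{hyperplane graph} $H_e = X_e/G_e$ is a finite connected graph. It is a tree if $G_e$ is trivial, and otherwise it has exactly one cycle. Its vertices are the orbits of edges of $X$ lying over the orbit of $e$, and their weights add up to $w(e)$. Its edges are the orbits of squares over the orbit of $e$. The degree of a vertex is the number of squares that contain the corresponding edge of $X$. An edge of $X$ is \emph{free} if it lies in exactly one square, so free edges correspond to leaves. The graphs $H_f = X^f/G_f$, for edges $f$ of $T$, are treated in the same way.

\subsection{Two moves}

The first move discards orbits of edges of $S$ or $T$.

\begin{lemma}\label{lem:collapse}
Let $X$ be a weighted model for $(S,T)$, and let $S'$ and $T'$ be obtained by collapsing orbits of edges. The image $X'$ of $X$ is a weighted model for $(S',T')$ with no more orbits of squares than $X$. The surviving edges of $S$ and $T$ keep their weights. If $(S',T')$ fills and every free edge of $X$ has weight greater than $\theta$, then the same is true of every free edge of $X'$.
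\end{lemma}

\begin{proof}
Each fiber of $X'$ is the image of the preimage in $X$ of a subtree, so it is connected. The statements about squares and surviving edges are immediate. A hyperplane graph of $X'$ is obtained from one of $X$ by contracting disjoint connected subgraphs and adding up their weights. If $(S',T')$ fills, these subgraphs are trees. A subtree that is contracted to a leaf contains a leaf of the original graph.
\end{proof}

For the second move, suppose that $(S,T)$ fills, and let $\epsilon = \{v\} \times f$ be a vertical free edge, lying in the square $e \times f$. Remove from $X$ the orbits of the interiors of $\epsilon$ and of this square, and call the result $X'$. Reroute $\gamma$ along the other three sides of each removed square. We call this \emph{unfolding at $\epsilon$}. Unfolding at a horizontal free edge is defined symmetrically.

Given $\theta \geq 0$, define the \emph{adjusted weight} of an edge $e$ of $S$ or $T$ by
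\begin{equation*}
\hw(e) = w(e) \ \text{ if $G_e$ is trivial}, \qquad \hw(e) = w(e) + 2\theta \ \text{ otherwise}.
\end{equation*}

\begin{lemma}\label{lem:unfold}
The complex $X'$ is a weighted model for a filling pair $(S',T)$, and the following hold.
\begin{enumerate}
\item\label{item:children} There is an equivariant map $S' \to S$ taking edges to edges. Over the orbit of $e$ there are one or two orbits, the \emph{children} of $e$. Their hyperplane graphs are the components of the complement of an open edge in $H_e$. All other edges of $S$ and $T$ keep their weights and stabilizers.
\item\label{item:compatible} Some $\calZ$--tree collapses onto both $S$ and $S'$. In this tree, $G_e$ fixes an edge.
\item\label{item:weights} Suppose that $\epsilon$ has least weight among all free edges and that $w(\epsilon) \leq \theta$. Then each child has adjusted weight at most $\hw(e)$. If there are two children, their adjusted weights add up to at most $\hw(e) + 2\theta$.
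\end{enumerate}
\end{lemma}

\begin{proof}
Since $\epsilon$ is free and squares have trivial stabilizers, each removed square has exactly one removed side. So $X'$ is a deformation retract of $X$. The fibers over $T$ only lose pairwise non-adjacent leaves, so they stay non-empty and connected.

Let $S'$ be the graph whose points are the components of the fibers of $X' \to S$. It is a tree, because $X'$ is simply connected. Its edge stabilizers lie in those of $S$, and each $A_i$ fixes a vertex of $X'$, so $S'$ is a $\calZ$--tree. The map $X' \to S' \times T$ is an embedding with connected fibers. An element elliptic in $S'$ is elliptic in $S$, so $(S',T)$ fills. Statement \eqref{item:children} follows from the construction.

For \eqref{item:compatible}, subdivide $e$ equivariantly into $e_0$ and $e_1$, with $v \in e_1$. Unfold the subdivided model at $\epsilon$, removing only the orbit of $e_1 \times f$. In the resulting tree, collapsing the children of $e_1$ gives $S$, and collapsing the orbit of $e_0$ gives $S'$. The group $G_e$ fixes $e_0$.

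For \eqref{item:weights}, put $t = w(\epsilon)$. Rerouting $\gamma$ adds $t$ to each end of the edge removed from $H_e$. If this edge does not separate $H_e$, then $G_e$ is non-trivial. In that case there is one child, with trivial stabilizer and weight $w(e) + 2t \leq \hw(e)$.

Otherwise there are two children $e'$ and $e''$, with $w(e') + w(e'') = w(e) + 2t$. One has non-trivial stabilizer if $e$ does, and the other has trivial stabilizer. This gives the bound on the sum. If the component of $H_e$ belonging to $e''$ is a tree, then it contains a leaf of $H_e$, which had weight at least $t$. So $w(e'') \geq 2t$ and $w(e') \leq w(e)$, whence $\hw(e') \leq \hw(e)$. If that component contains the cycle, then $e'$ has trivial stabilizer and $\hw(e') \leq w(e) + 2t \leq \hw(e)$. The same applies with $e'$ and $e''$ exchanged.
\end{proof}

\section{Surgery along light edges}\label{sec:surgery}

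The number $m(g)$ enters the upper bound only through the following proposition.

\begin{proposition}\label{prop:light}
If $S$ and $T$ are one-edge free splittings with $\abs{g}_S, \abs{g}_T < m(g)/\nu$, then $d(S,T) \leq 1$.
\end{proposition}

\begin{proof}
Otherwise $(S,T)$ fills. Take the weighted model from Lemma~\ref{lem:exist} and repeatedly unfold at a free edge of least weight. All hyperplane graphs are finite trees, so there is a free edge as long as there is a square. By Lemma~\ref{lem:unfold}\eqref{item:weights}, the edges of the two trees always have weight less than $m(g)/\nu$.

We end with a model that has no squares. It is a $\calZ$--tree in which all elliptic elements are peripheral and all edges have weight less than $m(g)/\nu$. By Lemma~\ref{lem:nu} it collapses to a Grushko tree with $\nu$ orbits of edges. In that tree $g$ has length less than $m(g)$, a contradiction.
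\end{proof}

We now combine the two moves.

\begin{proposition}\label{prop:surgery}
Let $S$ and $T$ be one-edge $\calZ$--splittings, let $g$ be non-peripheral and let $\theta \geq 0$. There are sequences of one-edge $\calZ$--splittings
\begin{equation*}
S = S_0, S_1, \ldots, S_p, S^* \qquad \text{and} \qquad T = T_0, T_1, \ldots, T_q, T^*
\end{equation*}
such that the following statements hold, together with the analogues of \textup{(1)--(3)} for $T$.
\begin{enumerate}
\item\label{item:steps} $d(S_j,S_{j+1}) \leq 2$ and $d(S_p,S^*) \leq 1$.
\item\label{item:decay} $\abs{g}_{S_j} \leq \nu^{-j}\abs{g}_S + 2\theta$ and $\abs{g}_{S^*} \leq \nu^{-p}\abs{g}_S + 2\theta$.
\item\label{item:stabs} Each edge stabilizer of $S_j$ or of $S^*$ lies in an edge stabilizer of $S$.
\item\label{item:end} If $(S^*,T^*)$ fills, then it has a weighted model in which every free edge has weight greater than $\theta$, and in which $\gamma$ has at most $\nu^{-p}\abs{g}_S + 2\theta$ horizontal edges and at most $\nu^{-q}\abs{g}_T + 2\theta$ vertical edges.
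\end{enumerate}
\end{proposition}

\begin{proof}
We maintain a weighted model for a pair $(S^\circ,T^\circ)$, where each tree has fewer than $\nu$ orbits of edges and all edges are essential. Start with the model for $(S,T)$ from Lemma~\ref{lem:exist}. As long as the pair fills and some free edge has weight at most $\theta$, do the following.
\begin{enumerate}
\item[(a)] Unfold at a free edge of least weight.
\item[(b)] Collapse any inessential child.
\item[(c)] If the tree that changed now has $\nu$ orbits of edges, keep one of least adjusted weight and collapse the others. Record the resulting one-edge splitting as the next $S_j$ or $T_j$.
\end{enumerate}
In (a), an element that is hyperbolic in $S^\circ[e]$ is hyperbolic in the splitting given by some child of $e$. So at least one child survives (b). The other edges stay essential for the same reason. Each round removes an orbit of squares, so the process stops. We then let $S^*$ and $T^*$ be any one-edge collapses of $S^\circ$ and $T^\circ$. Statement \eqref{item:stabs} follows from Lemma~\ref{lem:unfold}\eqref{item:children}.

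Let $a_j$ be the adjusted weight of the edge of $S_j$ when it is recorded. Thus $a_0 \leq \abs{g}_S + 2\theta$. Until (c) is next applied to $S^\circ$, the following three statements hold by Lemma~\ref{lem:unfold}.
\begin{itemize}
\item Every element elliptic in $S^\circ$ is elliptic in $S_j$.
\item Every edge of $S^\circ$ has adjusted weight at most $a_j$.
\item If $S^\circ$ has $r$ orbits of edges, their adjusted weights add up to at most $a_j + 2(r-1)\theta$.
\end{itemize}
The third statement with $r = \nu$ gives $a_{j+1} - 2\theta \leq (a_j - 2\theta)/\nu$. Hence $a_j \leq \nu^{-j}\abs{g}_S + 2\theta$. Together with the second statement and Lemma~\ref{lem:collapse}, this proves \eqref{item:decay} and \eqref{item:end}.

Between rounds, $S^\circ$ has a non-peripheral elliptic element by Lemma~\ref{lem:nu}. So every one-edge collapse of $S^\circ$ is within distance $1$ of the most recent $S_j$. In particular $d(S_p,S^*) \leq 1$. By Lemma~\ref{lem:unfold}\eqref{item:compatible}, the splitting $S_{j+1}$ is compatible with the one-edge collapses of the tree $S^\circ$ from the start of the round in which it is recorded. This proves \eqref{item:steps}.
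\end{proof}

\section{The estimate for simple elements}\label{sec:simple}

The following fact is known for countable groups~\cite[Lemma~6.11]{Ho}. We include a short proof that applies to all free products.

\begin{lemma}\label{lem:edge}
A non-trivial element that fixes an edge in a $\calZ$--splitting is simple.
\end{lemma}

\begin{proof}
We may assume that the splitting $S$ is one-edge. Let $R$ be a Grushko tree, so that $(S,R)$ fills, and take a model. The hyperplane graphs of the edges of $R$ are trees. So we can unfold at vertical free edges until no squares remain, and this changes only the first tree.

At the end, all edge stabilizers are trivial. Up to some step, exactly one orbit of edges has non-trivial stabilizers, and they are the edge stabilizers of $S$. Let $S'$ be the tree just after the step at which these disappear. By Lemma~\ref{lem:unfold}\eqref{item:compatible}, the edge stabilizers of $S$ are elliptic in $S'$. Since $S'$ maps to $S$, it has an essential edge $e$. Then $S'[e]$ is the required free splitting.
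\end{proof}

\begin{proposition}\label{prop:simple}
Let $h$ be simple, let $Z$ be a $\calZ$--splitting in which $h$ is elliptic, and let $S$ be a one-edge $\calZ$--splitting. Then $d(S,Z) \leq 2\log_\nu^+ \abs{h}_S + 3$.
\end{proposition}

\begin{proof}
Let $T$ be a one-edge free splitting in which $h$ is elliptic. Apply Proposition~\ref{prop:surgery} to $S$, $T$ and $h$, with $\theta = 0$. Then $T^*$ is a free splitting in which $h$ is elliptic. If $(S^*,T^*)$ fills, then in the resulting model the hyperplane graph of $T^*$ is a tree of weight zero whose leaves have positive weight. So this graph is a point and the model has no squares. In either case $d(S^*,T^*) \leq 1$.

Put $J = \lfloor \log^+_\nu \abs{h}_S \rfloor + 1$. If $p \geq J$, then $\abs{h}_{S_J} < 1$, so $h$ is elliptic in $S_J$, and $d(S,S_J) \leq 2J$. If $p < J$, then $d(S,T^*) \leq 2p + 2 \leq 2J$. In both cases $d(S,Z) \leq 2J+1$.
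\end{proof}

\section{Models with few free edges}\label{sec:few}

This section treats the situation in which surgery stops. The element $g$ and the weights are not used here.

\begin{proposition}\label{prop:few}
Let $(S,T)$ be a filling pair of one-edge $\calZ$--splittings, and let $n_S, n_T \geq 1$ be integers. Suppose that $(S,T)$ has a model with at most $n_S$ orbits of horizontal free edges and at most $n_T$ orbits of vertical free edges. Then
\begin{equation*}
d(S,T) \leq 2\log_\nu(16 n_S n_T) + 7.
\end{equation*}
\end{proposition}

Among the models satisfying the hypothesis, fix one, $X$, for which the number $A$ of orbits of squares is least. If $A = 0$ then $S$ and $T$ are compatible, so we assume that $A \geq 1$.

\subsection{Quadrants}

Let $e \times f$ be a square of $X$, and let $\delta \subset S$ and $\eta \subset T$ be half-trees at $e$ and $f$. The subcomplex $X \cap (\delta \times \eta)$ is called a \emph{quadrant}. It contains one corner of the square. The connected set $X \cap (S \times \eta)$ projects to a subtree of $S$. The quadrant projects onto the part of this subtree in $\delta$, with connected fibers, so the quadrant is connected.

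\begin{lemma}\label{lem:quadrant}
Every quadrant has infinitely many vertices.
\end{lemma}

\begin{proof}
Suppose not, and let $Q = X \cap (\delta \times \eta)$ be a quadrant with the fewest vertices. Assume first that $Q$ contains an edge, say $e' \times \{y\}$. Let $\delta' \subset \delta$ be the half-tree at $e'$ that does not contain $e$. Since $S$ is minimal, the connected complex $X \cap (\delta' \times T)$ is infinite. It meets $Q$ but is not contained in $Q$, so $X^f$ meets $\delta'$. As $X^f$ is connected and contains $e$, it contains $e'$. Then $X \cap (\delta' \times \eta)$ is a smaller quadrant, a contradiction.

So $Q$ is a single vertex $x$. The only cells of $X$ that properly contain $x$ are $e \times f$ and two of its sides. No other corner of $e \times f$ is in the orbit of $x$, since the square has trivial stabilizer. Remove the orbit of the open star of $x$. Each fiber loses at most some pairwise non-adjacent leaves, so we obtain a model with fewer orbits of squares. Each hyperplane graph has lost one leaf and gained at most one. This contradicts the choice of $X$.
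\end{proof}

\subsection{Curves in the regular part}

Let $\Gamma \subset X$ be the union of all vertices and of all edges that do not lie in exactly two squares. Then $X - \Gamma$ is a surface, possibly disconnected, and it covers the surface $\Sigma = (X - \Gamma)/G$. A closed curve $c$ in $\Sigma$ has a \emph{holonomy} $h_c \in G$, defined up to conjugacy and inversion. If $c$ is simple, then $h_c$ generates the stabilizer of a component of its preimage.

The vertical midlines of the squares join up in $\Sigma$ to form disjoint \emph{vertical arcs}, where a circle also counts as an arc. These are the components of the hyperplane graph of $S$ with its leaves and branch points removed. A connected graph with at most one cycle and with $\ell$ leaves has at most $\ell$ branch points, and so has at most $\max\{2\ell,1\}$ such components. Thus there are at most $2n_S$ vertical arcs. Likewise there are at most $2n_T$ \emph{horizontal arcs}.

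A \emph{staircase} is a closed path in $\Sigma$ made of segments of horizontal and vertical arcs, in alternation, with the following property: for each segment, the preceding and following segments lie on opposite sides of it. A lift of a staircase to $X$ projects monotonically onto a line in $S$ and onto a line in $T$. Its holonomy translates along both lines.

\begin{lemma}\label{lem:splitting}
Let $c$ be a simple closed curve in $\Sigma$ that is either one-sided or obtained from a staircase by slightly rounding the corners. Then $h_c$ is simple. Moreover, there is a $\calZ$--splitting $Z_c$ in which $h_c$ and the stabilizers of all components of $\Gamma$ are elliptic.
\end{lemma}

\begin{proof}
Since $X$ is simply connected, each component of the preimage of $c$ is two-sided and separates $X$ into two pieces. The dual graph $Z$ of these components is therefore a tree. It has one orbit of edges, with stabilizer $\I{h_c}$. The stabilizer of a component of $\Gamma$ fixes a vertex of $Z$, and hence so does each $A_i$.

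If $c$ is one-sided, then $h_c$ inverts an edge of $Z$. It fixes no vertex of $Z$, so it is non-peripheral. Subdividing the edges gives a one-edge $\calZ$--tree $Z_c$ with edge stabilizer $\I{h_c^2}$. A global fixed point would be the midpoint of the inverted edge, making $G$ cyclic. So $Z_c$ is a $\calZ$--splitting.

Otherwise $c$ is a two-sided rounded staircase. Then $h_c$ is hyperbolic in $S$, so it is non-peripheral and $Z_c = Z$ is a $\calZ$--tree. Suppose that $G$ fixes a vertex of $Z$. Then $Z$ is a star. So for a lift $\ell$ of $c$, one component $P$ of $X - \ell$ has stabilizer $\I{h_c}$ and is disjoint from its other translates. In particular, $P$ contains finitely many $\I{h_c}$--orbits of vertices.

Successive corners of $\ell$ turn in opposite directions, so at some corner the right angle opens into $P$. Let $Q = X \cap (\delta \times \eta)$ be the quadrant into which it opens. Orient $\ell$ so that it reaches this corner horizontally, and choose $h_c$ to translate in the forward direction. By monotonicity, the $T$--coordinate of $\ell$ is outside $\eta$ before the corner, and its $S$--coordinate is outside $\delta$ after the corner. So $Q$ misses $\ell$, and $Q \subset P$. For any vertex $x$, the point $h_c^i x$ has its $S$--coordinate outside $\delta$ for $i \gg 0$ and its $T$--coordinate outside $\eta$ for $i \ll 0$. Hence $Q$ has finitely many vertices, contradicting Lemma~\ref{lem:quadrant}. So $Z_c$ is a $\calZ$--splitting.

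In both cases $h_c^2$ fixes an edge of $Z_c$, so $h_c$ is simple by Lemma~\ref{lem:edge}.
\end{proof}

The curves in the next lemma are variants of the bicorn curves of~\cite{PS}.

\begin{lemma}\label{lem:curve}
If $A > 8 n_S n_T$, then there is a curve $c$ as in Lemma~\ref{lem:splitting} with $\abs{h_c}_S \leq 4n_S$.
\end{lemma}

\begin{proof}
Some horizontal arc passes through more than $4n_S$ squares. Follow it through $4n_S + 1$ consecutive distinct squares. Along the way it crosses some vertical arc $\sigma$ at least three times. Let $p_1,p_2,p_3$ be the first three crossings, and let $b_i$ be the horizontal segment from $p_i$ to $p_{i+1}$. Choose an interval of $\sigma$ containing the three points, and fix the directions up, down, left and right near it. We write $[p,p']$ for a segment of this interval.

Each curve below is made of vertical segments and uses each $b_i$ at most once. So its holonomy has length at most $4n_S$ in $S$.

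If one of the simple closed curves $c_i = b_i \cup [p_i,p_{i+1}]$ is one-sided, we take it. Assume that both are two-sided. Then transport along $b_i$ preserves the upward direction if $b_i$ leaves $\sigma$ and returns on opposite sides, and reverses it otherwise. In the first case $c_i$ is a staircase. So we may assume that both ends of $b_1$ are on the right of $\sigma$, that both ends of $b_2$ are on the left, and that each $b_i$ reverses the upward direction.

If $p_2 \notin [p_1,p_3]$, then $b_1 b_2 \cup [p_1,p_3]$ is an embedded staircase. Otherwise, say that $p_1$ is below $p_2$ and $p_3$ is above it. Consider the closed path
\begin{equation*}
b_1 \cdot [p_2,p_3] \cdot b_2^{-1} \cdot [p_2,p_1].
\end{equation*}
Each vertical segment is entered from one side of $\sigma$ and exited to the other. The segments before and after $b_1$ both lie above it in the chart near $\sigma$, and those before and after $b_2^{-1}$ both lie below it. As each $b_i$ reverses the upward direction, these are opposite sides. So the path is a staircase. It meets itself only at $p_2$, where two corners open into opposite quarters of the square. Rounding the corners makes it simple.
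\end{proof}

\begin{lemma}\label{lem:singular}
If a non-peripheral element $h$ preserves a component of $X - \Gamma$, then some non-peripheral element preserves a component of $\Gamma$.
\end{lemma}

\begin{proof}
Suppose not, and fix a Grushko tree $R$. The stabilizer of each component of $\Gamma$ fixes a vertex of $R$. So there is an equivariant map from $\Gamma$ to the vertices of $R$ that is constant on components. Let $r$ be an edge on the axis of $h$ in $R$. Color each vertex of $X$ by $0$ or $1$, according to the side of $r$ on which its image lies. Since $G_r$ is trivial, only finitely many edges of $X$ have endpoints of different colors. None of these bicolored edges is in $\Gamma$.

Cut each square into four quarters along its midlines. Let $\kappa$ be the sum, modulo $2$, of the half-midlines that end on a bicolored edge. Each square has an even number of bicolored sides, and each bicolored edge lies in exactly two squares. So $\kappa$ is a cycle. As $X$ is contractible, $\kappa = \partial D$ for a finite sum $D$ of quarters.

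Assign to each quarter the color of its vertex of $X$ plus its coefficient in $D$, modulo $2$. Two quarters that meet along a half-midline, or along half of an edge not in $\Gamma$, receive the same value. So the value is constant on each component of $X - \Gamma$. Now take a quarter $K$ in the component preserved by $h$. For large $i$, neither $h^iK$ nor $h^{-i}K$ occurs in $D$, but their vertices have different colors. This is a contradiction.
\end{proof}

\subsection{The distance estimate}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
Suppose first that $A > 8n_Sn_T$. Lemma~\ref{lem:curve} and its symmetric version give curves $c$ and $c'$ with $\abs{h_c}_S \leq 4n_S$ and $\abs{h_{c'}}_T \leq 4n_T$. By Lemma~\ref{lem:splitting} and Proposition~\ref{prop:simple},
\begin{equation*}
d(S,Z_c) \leq 2\log_\nu(4n_S) + 3 \qquad \text{and} \qquad d(T,Z_{c'}) \leq 2\log_\nu(4n_T) + 3.
\end{equation*}
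Lemma~\ref{lem:singular}, applied to $h_c$, gives a non-peripheral element that is elliptic in both $Z_c$ and $Z_{c'}$. So $d(Z_c,Z_{c'}) \leq 1$, and the estimate follows.

Now suppose that $A \leq 8n_Sn_T$. We find a simple element $h$, elliptic in $T$, with $\abs{h}_S \leq 2A+2$. If an edge $f$ of $T$ has non-trivial stabilizer, let $h$ generate it. Then $h$ is simple by Lemma~\ref{lem:edge}, and $\abs{h}_S \leq A$ because $H_f$ has $A$ edges.

Otherwise $T$ is a free splitting. By Lemma~\ref{lem:nu}, some vertex stabilizer $G_y$ of $T$ contains a non-peripheral element. Since $(S,T)$ fills, $G_y$ acts on $X^y \subset S$ without a global fixed point. This action has trivial edge stabilizers and at most $A+1$ orbits of edges. The quotient graph of groups therefore contains an embedded loop, or an embedded path between two vertices with non-trivial groups. Either one gives a hyperbolic element $h \in G_y$ with $\abs{h}_S \leq 2(A+1)$, and $h$ is simple.

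Proposition~\ref{prop:simple} now gives $d(S,T) \leq 2\log_\nu(18n_Sn_T) + 3$, which is smaller than the stated bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:distance}}\label{sec:upper}

We can now assemble the upper bound, whose statement we recall.

\begin{restated}
Let $(G,\calA)$ be a non-sporadic free product. For all $\calZ$--splittings $S$ and $T$ and every non-peripheral $g \in G$,
\begin{equation*}
d(S,T) \leq 2\log^+_\nu \frac{\abs{g}_S}{m(g)} + 2\log^+_\nu \frac{\abs{g}_T}{m(g)} + 42.
\end{equation*}
\end{restated}

\begin{proof}
Passing to a one-edge collapse moves a splitting by at most $1$ and does not increase the length of $g$. So it suffices to prove the inequality for one-edge splittings, with $40$ in place of $42$. Apply Proposition~\ref{prop:surgery} with $\theta = m(g)/(4\nu)$, and put
\begin{equation*}
J = \left\lceil \log_\nu^+ \frac{\abs{g}_S}{m(g)} \right\rceil + 3, \qquad j = \min\{p,J\}.
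\end{equation*}
Define $J'$ and $j'$ in the same way for $T$. Since $4\nu \leq \nu^3$, we have $\abs{g}_S \leq \nu^J\theta$.

\begin{claim*}
$d(S,S^*) \leq 2j+1$, and likewise $d(T,T^*) \leq 2j'+1$.
\end{claim*}

\begin{proof}[Proof of Claim]
For $p \leq J$ this is Proposition~\ref{prop:surgery}\eqref{item:steps}. Suppose that $p > J$. In each of $S_J,\ldots,S_p,S^*$ the length of $g$ is at most $3\theta < m(g)/\nu$. By Proposition~\ref{prop:surgery}\eqref{item:stabs}, a term with non-trivial edge stabilizers is within distance $1$ of $S$. So we may assume that $S^*$ is a free splitting. The first free splitting in the list is within distance $\max\{2J,3\} = 2J$ of $S$. By Proposition~\ref{prop:light}, it is within distance $1$ of $S^*$.
\end{proof}

Suppose that $(S^*,T^*)$ fills, and consider the model from Proposition~\ref{prop:surgery}\eqref{item:end}. The path $\gamma$ has at most $(\nu^{J-p} + 2)\theta \leq 3\nu^{J-j}\theta$ horizontal edges, and each free edge has weight greater than $\theta$. So there are at most $3\nu^{J-j}$ orbits of horizontal free edges. Similarly, there are at most $3\nu^{J'-j'}$ orbits of vertical free edges. Proposition~\ref{prop:few} gives
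\begin{equation*}
d(S^*,T^*) \leq 2(J-j) + 2(J'-j') + 2\log_\nu 144 + 7.
\end{equation*}
This also holds if the pair does not fill. Since $2\log_2 144 < 15$, the claim yields
\begin{equation*}
d(S,T) \leq 2J + 2J' + 24 \leq 2\log^+_\nu \frac{\abs{g}_S}{m(g)} + 2\log^+_\nu \frac{\abs{g}_T}{m(g)} + 40. \qedhere
\end{equation*}
\end{proof}

Taking $S,T \in \calO_L(g)$ gives the upper bound \eqref{eq:upper} in Theorem~\ref{thm:main}.

\section{Proof of the lower bound}\label{sec:lower}

\subsection{Thistles and words}

A \emph{thistle} is a Grushko tree $R$ whose quotient consists of a central vertex with trivial group, $N$ loops, and $k$ edges leading to the vertices with non-trivial groups. The lifts of the central vertex are called \emph{central}, and the other vertices are called \emph{peripheral}. After the $A_i$ are conjugated, a choice of central vertex $o$ gives a decomposition
\begin{equation*}
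G = A_1 * \cdots * A_k * \I{x_1} * \cdots * \I{x_N}
\end{equation*}
into $n = k+N$ \emph{factors}. Each edge at $o$ belongs to one factor.

A \emph{letter} is some $x_i^{\pm 1}$ or a non-trivial element of some $A_i$. For a letter $\sigma$, let $\iota(\sigma)$ be the first edge of $[o,\sigma o]$ and let $\tau(\sigma) = \iota(\sigma^{-1})$. A word is \emph{reduced} if $\tau(\sigma) \neq \iota(\sigma')$ for all consecutive letters $\sigma\sigma'$. Reduced words label the geodesics between central vertices, and each letter accounts for one or two edges.

\begin{lemma}\label{lem:thistle}
For each non-peripheral $g$ there is a thistle for which $g$ is conjugate to a word with at most $2m(g)$ letters.
\end{lemma}

\begin{proof}
Take a Grushko tree $U$ with $\abs{g}_U = m(g)$. In $U/G$, move each non-trivial vertex group to the end of a new edge. Then collapse a maximal subtree of the original graph. Each edge and each vertex on the loop representing $g$ contributes at most one letter.
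\end{proof}

We first record the lower bound that follows from general principles.

\begin{proposition}\label{prop:soft}
Suppose that $G$ is countable and $\ZF$ is unbounded. There is a constant $c > 0$, depending only on $(G,\calA)$, such that
\begin{equation*}
\diam \pi(\calO_L(g)) \geq c\log \frac{L}{m(g)} - \frac{1}{c}
\end{equation*}
for all non-peripheral $g$ and all $L \geq m(g)$.
\end{proposition}

\begin{proof}
The graph $\ZF$ is hyperbolic~\cite{GH}. The thistles form one orbit under the group $\Out(G,\calA)$ of outer automorphisms preserving each class in $\calA$. This orbit is coarsely dense: each $\calZ$--splitting is within distance $1$ of a free splitting by Lemma~\ref{lem:edge}, each free splitting is a collapse of a Grushko tree, and each Grushko tree is compatible with a thistle.

A cobounded action on an unbounded hyperbolic graph has a loxodromic element~\cite[Section~3]{CCMT}. Conjugating it, we obtain constants $\lambda > 1$ and $\rho > 0$ with the following property. For every thistle $R$ there is $\varphi \in \Out(G,\calA)$ such that
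\begin{equation*}
d(R,R\varphi^t) \geq \rho t \qquad \text{and} \qquad \abs{h}_{R\varphi^t} \leq \lambda^t\abs{h}_R
\end{equation*}
for all $h \in G$ and $t \geq 0$. Take $R$ from Lemma~\ref{lem:thistle}. If $L \geq 4m(g)$, then $R$ and $R\varphi^t$ lie in $\calO_L(g)$ for $t = \lfloor \log_\lambda(L/4m(g)) \rfloor$. The proposition follows.
\end{proof}

This applies to $F_N$ for $N \geq 3$, since fully irreducible atoroidal automorphisms act loxodromically on $\ZF$~\cite{DT17,GH}.

\subsection{Words that obstruct splittings}

From now on $n \geq 5$, so $\nu \geq 4$. Fix a thistle $R$, and divide the factors into five non-empty \emph{blocks}, indexed by $\ZZ/5\ZZ$. Choose a non-trivial $a_i \in A_i$ for each $i$, and call the letters $a_i^{\pm 1}$ and $x_i^{\pm 1}$ \emph{standard}.

A reduced word is \emph{$j$--full} if it contains, up to inversion, every reduced word of three standard letters from outside block $j$. A non-peripheral element is $j$--full if the word read along its axis in $R$ is $j$--full.

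\begin{lemma}\label{lem:block}
If $h$ is $j$--full and $h'$ is $(j+1)$--full, then there is no $\calZ$--splitting in which both are elliptic.
\end{lemma}

\begin{proof}
Suppose that both are elliptic in $Z$. Fix an edge $z$ of $Z$, and color each vertex of $Z$ by the side of $z$ on which it lies. Pull this coloring back by an equivariant map from the vertices of $R$ to those of $Z$.

The bicolored edges of $R$ form finitely many $G_z$--orbits. So they lie in a $G_z$--invariant subtree $K$ with finitely many $G_z$--orbits of edges. If $G_z$ is trivial, then $K$ is finite and we set $\Lambda = \emptyset$. Otherwise let $\Lambda$ be the axis of $G_z$ in $R$, so that $K$ lies in a bounded neighborhood of $\Lambda$. Each end of $R$ that is not an end of $\Lambda$ has a color, namely the eventual color along rays. Both colors occur, as one sees from an element whose axis in $Z$ contains $z$. We will show that all colored ends have the same color, which is a contradiction.

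Call a half-tree \emph{pure} if its ends are all colored and all have one color. Call the translates of the axes of $h$ and $h'$ \emph{lines}. A line other than $\Lambda$ is the axis of an element $u$ that is elliptic in $Z$ and has no non-trivial power fixing $z$. In each $\I{u}$--orbit of vertices of $Z$, at most one point is separated by $z$ from the fixed set of $u$. So the two ends of such a line have the same color. By the half-trees \emph{at} a vertex we mean those at its incident edges that do not contain it. We draw two consequences.

\medskip

\noindent (a) {\it If at most two half-trees at a central vertex are impure, then the pure ones have the same color.} Indeed, any two half-trees belonging to factors outside block $j$ are joined by a line, and the same holds for block $j+1$. These two families cover all the half-trees at the vertex and have at least three in common.

\medskip

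\noindent (b) {\it Let $\delta$ be pure and let $a$ be a non-trivial peripheral element. If a line has one end in $\delta$ and the other in $a\delta$, then $\delta$ has the color of the vertex of $Z$ fixed by $a$.} Indeed, let $\eta$ be the side of $z$ that does not contain this vertex. Since $a$ does not fix $z$, we have $a\eta \cap \eta = \emptyset$. If the rays of $\delta$ eventually mapped into $\eta$, those of $a\delta$ would eventually map into $a\eta$. The ends of the line would then have different colors.

\medskip

By fullness, (b) shows in particular that each pure half-tree at a peripheral vertex $v$ has the color of $v$. Together with (a), this implies that an impure half-tree rooted at a vertex $p$ contains an impure half-tree at $p$. So it contains an infinite nested sequence of impure half-trees. These all meet $K$, and hence they converge to an end of $\Lambda$. Therefore every half-tree disjoint from $\Lambda$ is pure. If $\Lambda = \emptyset$, we are done by (a).

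Otherwise, by (a) and (b), the half-trees that branch off $\Lambda$ at a given vertex have a common color. At a peripheral vertex this is the color of the vertex. We compare these colors along $\Lambda$.

Suppose that two central vertices of $\Lambda$ are joined by an edge, labeled by the letter $\sigma$. One of the blocks $j$ and $j+1$ does not contain $\sigma$, and at least four factors lie outside that block. So some line reads $\sigma'\sigma\sigma''$ across this edge and leaves $\Lambda$ at both of its endpoints. Hence the two colors agree.

Suppose instead that a central vertex $p$ of $\Lambda$ is adjacent on $\Lambda$ to a peripheral vertex $v$, belonging to the factor $A_i$. In the same way, some line reads $\sigma a_i \sigma^{-1}$ through $p$ and $v$, reaching $p$ from a half-tree $\delta$ disjoint from $\Lambda$. It joins $\delta$ to $a\delta$ for a non-trivial $a \in G_v$. By (b), $\delta$ has the color of $v$. Thus all colored ends have the same color.
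\end{proof}

\subsection{Twisting the blocks}

Fix $j$, and choose standard letters $a,b,e$ from three different factors outside block $j$. Let $P$ be a $j$--full reduced word in standard letters outside block $j$, whose first and last letters are not in the factor of $e$. Concatenating all the required words, with one letter inserted between them and at each end, we can arrange that $\abs{P} \leq 33n^3$. Here $\abs{P}$ is the number of letters.

For the edges $y$ at $o$ that belong to block $j$, choose distinct integers $t_y$ with $\abs{P} < t_y \leq \abs{P} + 2n$, and put
\begin{equation*}
q_y = e(ab)^{t_y}e, \qquad w_y = P q_y P.
\end{equation*}
The word $(ab)^{t_y}$ is longer than $P$ and has no letter from the factor of $e$. So the only occurrence of $q_y$ in any of the words $w_z^{\pm 1}$ is the middle of $w_y$.

Define $\alpha_j \in \Aut(G)$ to fix the letters outside block $j$ and to act on the letters of block $j$ by
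\begin{equation*}
\alpha_j(\sigma) = w_{\iota(\sigma)}^{-1}\, \sigma\, w_{\tau(\sigma)}.
\end{equation*}
Its inverse is obtained by inverting each $w_y$, and it restricts to a conjugation on each $A_i$. We have $\abs{w_y} \leq 135n^3$ and $n \leq 5\nu/4$. So the image of a letter has at most $271n^3 \leq \nu^8$ letters.

\begin{lemma}\label{lem:twist}
Let $h$ be non-peripheral.
\begin{enumerate}
\item\label{item:either} If the cyclically reduced form of $h$ has a letter from block $j$, then $h$ or $\alpha_j(h)$ is $j$--full.
\item\label{item:forward} If $h$ is $(j-1)$--full, then $\alpha_j(h)$ is $j$--full.
\item\label{item:backward} If $\alpha_j(h)$ is $(j+1)$--full, then $h$ is $j$--full.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma u \sigma'$ be a subword along the axis of $h$, where $\sigma$ and $\sigma'$ are in block $j$ and $u$ has no letter from block $j$. Put $y = \tau(\sigma)$ and $z = \iota(\sigma')$. Applying $\alpha_j$ replaces $u$ by the reduced form $u'$ of $w_y u w_z^{-1}$. If $y = z$, then $u$ is non-empty, and hence so is $u'$. Therefore the letters from block $j$ do not cancel, and $\sigma u' \sigma'$ is a subword along the axis of $\alpha_j(h)$.

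We claim that $u$ or $u'$ is $j$--full. In $R$, the segment $[o,w_yo]$ is covered by the three segments
\begin{equation*}
[o,u'o], \qquad u'[o,w_zo], \qquad w_y[o,uo].
\end{equation*}
The first meets it in an initial segment and the third in a terminal segment. If neither $u$ nor $u'$ is $j$--full, then the first does not cover the initial copy of $P$ and the third does not cover the terminal copy. So the second covers the subsegment labeled $q_y$. By the uniqueness of the occurrence of $q_y$, we get $y = z$ and $u'o = o$. This contradicts the previous paragraph and proves the claim.

Statement \eqref{item:either} follows. If $h$ is $(j-1)$--full, we can choose the subword so that $u$ is a single letter. Then $u'$ is $j$--full, which gives \eqref{item:forward}. If $\alpha_j(h)$ is $(j+1)$--full, we can choose it so that $u'$ is a single letter, which gives \eqref{item:backward}.
\end{proof}

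\subsection{Progress in $\ZF$}

\begin{proof}[Proof of \eqref{eq:lower}]
Take $R$ from Lemma~\ref{lem:thistle}. For $h \in G$ put $h_0 = h$ and $h_t = \alpha_t(h_{t-1})$, reading the index of $\alpha$ modulo $5$. Let $R_t$ be the Grushko tree on which $h$ acts as $h_t$ acts on $R$. Then
\begin{equation}\label{eq:stretch}
\abs{g}_{R_t} \leq 4m(g)\nu^{8t}.
\end{equation}

Call a non-peripheral element $h$ \emph{growing at $t$} if $h_t$ is $t$--full, and \emph{shrinking at $t$} if $h_t$ is $(t+1)$--full. By Lemma~\ref{lem:twist}, an element growing at $t$ is growing at all later times, and an element shrinking at $t$ is shrinking at all earlier times.

Given $t$, let $s \in \{t+1,\ldots,t+5\}$ be least such that the cyclically reduced form of $h_t$ has a letter from block $s$. Then $h_{s-1}$ is conjugate to $h_t$, so $h$ is shrinking at $s-1$ or growing at $s$. Thus every non-peripheral element is shrinking at $t$ or growing at $t+5$. Combining this with Lemma~\ref{lem:block}, we obtain the following.
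\begin{itemize}
\item[($*$)] Suppose that non-peripheral elements $h$ and $h'$ are elliptic in a common $\calZ$--splitting and that $h$ is growing at $t$. Then $h'$ is not shrinking at $t$, and so it is growing at $t+5$.
\end{itemize}

Let $R_0 = Z_0, Z_1, \ldots, Z_D = R_t$ be a path in $\ZF$, with $D \geq 1$ and repetitions allowed. Replace each $Z_i$ by a one-edge collapse. For $Z_0$, keep an edge belonging to block $0$. Then some element $h^{(0)}$ that is growing at $0$ is elliptic in $Z_0$, for example the word $Pe$ used to define $\alpha_0$. For $Z_D$, keep an edge belonging to block $t+1$. Then, similarly, some element $h^{(D+1)}$ that is shrinking at $t$ is elliptic in $Z_D$.

For $1 \leq i \leq D$, the splittings $Z_{i-1}$ and $Z_i$ have a common non-peripheral elliptic element $h^{(i)}$. This is clear if the original splittings had one. If they were compatible, then $Z_{i-1}$ and $Z_i$ are collapses of a $\calZ$--tree with at most two orbits of edges, and Lemma~\ref{lem:nu} applies.

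Both $h^{(i)}$ and $h^{(i+1)}$ are elliptic in $Z_i$. By ($*$) and induction, $h^{(i)}$ is growing at $5i$ for $i \leq D$, and $h^{(D+1)}$ is not shrinking at $5D$. Hence $5D > t$. It follows that
\begin{equation*}
d(R_0,R_t) \geq t/5 - 1.
\end{equation*}

If $L < 4m(g)$, the right side of \eqref{eq:lower} is negative. Otherwise take $t = \lfloor \frac18 \log_\nu (L/4m(g)) \rfloor$. By \eqref{eq:stretch}, both $R_0$ and $R_t$ lie in $\calO_L(g)$. Since $\nu \geq 4$,
\begin{equation*}
\diam \pi(\calO_L(g)) \geq \frac{t}{5} - 1 \geq \frac{1}{40}\log_\nu \frac{L}{m(g)} - 2.
\end{equation*}
This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
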